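\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\boldmath #1}\ }

\title{\bf A Short Derivation of the Heat Trace Asymptotics\\
of Non-Laplace Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
We give a short proof of the theorem of Avramidi and Branson on the first two
heat coefficients of a second-order operator with non-scalar leading symbol on
a tensor-spinor bundle. The curvature term is computed on the sphere in
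stereographic coordinates. There the leading symbol is a scalar multiple of
the flat one, and the calculation reduces to four integrations by parts. Two
constants in the original statement are incorrect as printed. We obtain the
correct values, in every dimension $m\ge2$, and test them on one-forms.
\end{quote}

\section{Introduction}

Let $F$ be a self-adjoint second-order differential operator with positive
definite leading symbol on a vector bundle $\cV$ over a closed Riemannian
manifold $M$ of dimension $m$. As $t\downarrow0$,
\begin{equation}\label{exp}
\Tr_{L^2}\exp(-tF)=(4\pi t)^{-m/2}\left[A_0-tA_1+O(t^2)\right].
\end{equation}
For operators of {\em Laplace type}, whose leading symbol is $|\xi|^2$, the
coefficients are classical \cite{gilkey,bgv}. Gauge theory, gravity and
elasticity lead to the wider class
\begin{equation}\label{F}
F=-a^{\mu\nu}\nabla_\mu\nabla_\nu+q,
\end{equation}
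where the $a^{\mu\nu}=a^{\nu\mu}$ are endomorphisms of $\cV$. The leading
symbol $A(\xi)=a^{\mu\nu}\xi_\mu\xi_\nu$ then need not commute with its
derivatives, and even $A_1$ becomes laborious to compute.

On differential forms the problem was treated through the Hodge decomposition
by Gilkey, Branson and Fulling \cite{gbf}, and on vector fields through symbol
calculus in \cite{ggr}. Avramidi and Branson \cite{ab} computed $A_0$ and
$A_1$ for all tensor-spinor bundles. They reduce the curvature term to one
universal constant, and evaluate it by a Volterra series in normal
coordinates. Among later papers, the closest to ours is that of Moss and Toms
\cite{mt}. They use the resolvent symbol in normal coordinates, with computer
algebra, for leading symbols with two eigenvalues. Iochum and Masson \cite{im}
systematize the Volterra method and carry it out for $a^{\mu\nu}=g^{\mu\nu}u$.
General covariant schemes, aimed at higher coefficients, are developed in
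\cite{bkw,sauro}.

We now state the result, which is Theorem 1 of \cite{ab} with the corrections
listed after it. The class of operators and the generators $T_{\mu\nu}$ of
$\mathfrak{so}(m)$ are those of \cite{ab}; they are recalled in
Section~\ref{sym}. Put
\[
J^\alpha=a^{\alpha\beta}\xi_\beta,\qquad
Y_\alpha=T_{\nu\alpha}J^\nu+J^\nu T_{\nu\alpha},\qquad
\bar a=g_{\mu\nu}a^{\mu\nu}.
\]
We write $\tr$ for the fiber trace and $\av{\,\cdot\,}$ for the mean over the
sphere $|\xi|=1$. The product $\vee$ symmetrizes tensor indices and keeps the
order of the matrices, $\tr_g$ is the complete metric trace of a symmetric
tensor, and $\tilde a_\alpha$ is the vector with components $a^\mu{}_\alpha$.

\begin{theorem}\label{main}
Let $m\ge2$, and let $F$ be a self-adjoint operator \eqref{F} on a
tensor-spinor bundle, with invariant, positive definite leading symbol.

{\rm(i)} The distinct eigenvalues of $A(\xi)$, $\xi\ne0$, are $\mu_i|\xi|^2$,
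$1\le i\le s$, with constants $\mu_i>0$ and constant multiplicities $d_i$. The
eigenprojections are
\begin{equation}\label{proj}
\Pi_i(\xi)=\sum_{k=1}^s c_{ik}\frac{A(\xi)^{k-1}}{|\xi|^{2k-2}}
=\sum_{n=0}^{s-1}\Pi_{i(2n)}^{\nu_1\dots\nu_{2n}}
\frac{\xi_{\nu_1}\cdots\xi_{\nu_{2n}}}{|\xi|^{2n}},
\end{equation}
where $(c_{ik})$ is the inverse of the Vandermonde matrix $(\mu_j^{k-1})$ and
the symmetric tensors $\Pi_{i(2n)}$ are trace free.

{\rm(ii)} With $\omega_n=\dfrac{\Gamma(m/2)\,(2n)!}{\Gamma(m/2+n)\,4^n\,n!}$,
\begin{align*}
\av{\Pi_i}&=\Pi_{i(0)}=\sum_{k=1}^s c_{ik}\,\omega_{k-1}\tr_g\vee^{k-1}a,\\
\av{\Pi_iJ_\alpha\Pi_kJ_\beta}&=\sum_{n,j=1}^s c_{in}c_{kj}\,\omega_{n+j-1}
\tr_g\left[(\vee^{n-1}a)\vee\tilde a_\alpha\vee(\vee^{j-1}a)
\vee\tilde a_\beta\right].
\end{align*}

{\rm(iii)} The coefficients in \eqref{exp} are
\[
A_0=\sum_{i=1}^s d_i\mu_i^{-m/2}\,\vol(M),\qquad
A_1=\int_M d\vol\,\{\tr(a_0q)+\beta R\}.
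\]
Here $R$ is the scalar curvature, $a_0=\sum_i\mu_i^{-m/2}\av{\Pi_i}$, and
\begin{align}
\beta={}&-\frac1{6m}\tr(a_0\bar a)
+\frac1{12(m-1)}\sum_{i\ne k}
\left[(3m-2)\kappa_{ik}+4(m+2)\mu_i\sigma_{ik}\right]N_{ik}\nonumber\\
&-\frac1{2(m-1)}\sum_{i\ne k}\kappa_{ik}K_{ik},\label{beta}
\end{align}
where
\[
N_{ik}=\tr\av{\Pi_iJ^\alpha\Pi_kJ_\alpha},\qquad
K_{ik}=\tr\av{\Pi_iJ^\alpha\Pi_kY_\alpha},
\]
and, with $\ell_{ik}=\tau\mu_i+(1-\tau)\mu_k$,
\begin{equation}\label{ks}
\kappa_{ik}=\int_0^1\frac{1-2\tau}{\ell_{ik}^{\,m/2+1}}\,d\tau,\qquad
\sigma_{ik}=\int_0^1\frac{\tau-\frac32\tau^2}{\ell_{ik}^{\,m/2+2}}\,d\tau.
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{A1}. For Laplace type operators $s=1$,
the sums in \eqref{beta} are empty, and $\beta=-d_1/6$, as expected. The
integrals \eqref{ks} are elementary. For $i\ne k$ let $h_{ik}$ be the mean of
$z^{-m/2}$ between $\mu_k$ and $\mu_i$ (it contains a logarithm if $m=2$).
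Then
\begin{align*}
\kappa_{ik}&=\frac2m\,
\frac{\mu_i^{-m/2}+\mu_k^{-m/2}-2h_{ik}}{\mu_i-\mu_k},\\
\sigma_{ik}&=\frac4{m(m+2)}\,
\frac{2\mu_i^{-m/2}+\mu_k^{-m/2}-3h_{ik}}{(\mu_i-\mu_k)^2}
+\frac{\mu_i^{-m/2-1}}{(m+2)(\mu_i-\mu_k)}.
\end{align*}

Formula \eqref{beta} has exactly the form given in \cite{ab}, which we quote
from the arXiv version dated October 8, 2000. However, {\em the closed
expressions printed there for $\kappa_{ik}$ and $\sigma_{ik}$ differ from
ours, and with them the theorem is false}; Section~\ref{ex} gives a
counterexample. The errors are computational. The integrals that define these
constants in Section~9 of \cite{ab} are evaluated incorrectly, and the sign of
$\kappa_{ik}$ is reversed when the tensor $L_\alpha$ of that section is
specialized to constant curvature. We have also restored the factor
$c_{in}c_{kj}$ in (ii).

We keep the reduction to constant curvature from \cite{ab}. The long part of
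that proof is the evaluation of $\beta$, and two changes remove most of it.
\begin{itemize}
\item[i)] In normal coordinates the Hessian of the leading symbol is a new
matrix-valued tensor, which does not commute with $A$. In stereographic
coordinates it is $\delta_{\alpha\beta}A$. The total symbol is read off from
one exact identity, so no Taylor coefficients of the metric, the connection or
$a^{\mu\nu}$ have to be computed.
\item[ii)] This factor $A$ cancels against the resolvent $(A-\lambda)^{-1}$,
after which the computation is algebraic. The Volterra series, the Duhamel
formula and the resulting triple integrals are not needed, and the
eigenprojections are inserted only in the last step.
\end{itemize}
The tools themselves are standard: Seeley's recursion (used for such operators
in \cite{mt}), the conformal weight of the Yamabe operator, and integration by
parts and the Feynman parameter from the theory of momentum integrals.

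\section{The operators and their leading symbol}\label{sym}

Let $M$ have structure group $G={\rm O}(m)$, ${\rm SO}(m)$, ${\rm Pin}(m)$ or
${\rm Spin}(m)$. A {\em tensor-spinor bundle} $\cV$ is the bundle associated
to a finite-dimensional unitary representation $V$ of $G$, with the connection
induced by the Levi-Civita connection. The leading symbol is {\em invariant}
if $a$ is induced by a $G$-invariant element of
$S^2\mathbb R^m\otimes\End V$. This covers every $a$ built from the metric,
the volume form and the Dirac matrices, which is the standing assumption of
\cite[Sec.~2.2]{ab}. In particular $a$ is parallel, and its components are the
same constant Hermitian matrices in every $G$-frame. The Hermitian
endomorphism $q$ is arbitrary.

We denote by $T_{\mu\nu}=-T_{\nu\mu}$ the action on $V$ of the element
\begin{equation}\label{T}
v\longmapsto\tfrac12(v_\mu e_\nu-v_\nu e_\mu)
\end{equation}
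of $\mathfrak{so}(m)$. Thus
$[\nabla_\mu,\nabla_\nu]=R^\alpha{}_{\beta\mu\nu}T^\beta{}_\alpha$, where the
unit sphere has
$R_{\alpha\beta\mu\nu}=g_{\alpha\mu}g_{\beta\nu}-g_{\alpha\nu}g_{\beta\mu}$.

Part (i) of the theorem is linear algebra, and we argue as in \cite{ab}. Since
$G$ is transitive on unit covectors, the matrices $A(\xi)$ with $|\xi|=1$ are
all conjugate. This gives the assertion on eigenvalues. The polynomial
$\sum_kc_{ik}z^{k-1}$ takes the value $\delta_{ij}$ at $z=\mu_j$, which gives
the first equality in \eqref{proj}. So on the unit sphere $\Pi_i$ is an even
polynomial of degree at most $2s-2$. Its expansion in spherical harmonics is
the second equality, and the constant term is $\av{\Pi_i}$.

\section{The resolvent symbol}\label{res}

Our only analytic input is the general existence theorem for the heat
expansion; see \cite{seeley} and \cite[Secs.~1.7--1.8]{gilkey}. In any chart
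and any frame of $\cV$, let $p_2+p_1+p_0$ be the total symbol of $F$, obtained
by replacing $\partial/\partial x^\mu$ by $\ii\xi_\mu$. Put
\[
b_0=(p_2-\lambda)^{-1},\qquad
b_n=-\sum_{\substack{j+|\gamma|+2-k=n\\ j<n}}
\frac{(-\ii)^{|\gamma|}}{\gamma!}\,
(\partial_\xi^\gamma b_j)(\partial_x^\gamma p_k)\,b_0,
\]
and define
\[
\cI[b]=\int_{\mathbb R^m}\frac{d\xi}{\pi^{m/2}}\;
\frac{\ii}{2\pi}\oint d\lambda\;e^{-\lambda}\tr b(\xi,\lambda),
\]
where the contour runs counterclockwise around the spectrum of $p_2$. The
theorem says that the heat kernel $U$ satisfies, locally uniformly in $x$,
\begin{equation}\label{seeley}
\tr U(t|x,x)\,d\vol\sim(4\pi t)^{-m/2}\sum_{k\ge0}t^k\,\cI[b_{2k}]\,dx .
\end{equation}
Integration over $M$ gives \eqref{exp}. We denote the density of $A_1$ with
respect to $d\vol$ by $\tr a_1$.

Suppose that $g_{\mu\nu}=\delta_{\mu\nu}$, $p_1=0$ and $\partial_xp_2=0$ at
$x=0$. At this point write
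\[
r=(A-\lambda)^{-1},\qquad\partial^\alpha=\partial/\partial\xi_\alpha .
\]
Then $b_1=0$ there, and the recursion gives
\begin{equation}\label{a1}
\tr a_1=\cI\left[r\,p_0\,r
-\ii(\partial^\alpha r)\frac{\partial p_1}{\partial x^\alpha}\,r
-\frac12(\partial^\alpha\partial^\beta r)
\frac{\partial^2p_2}{\partial x^\alpha\partial x^\beta}\,r\right].
\end{equation}

We shall apply $\cI$ only to sums of products of factors $r$ and matrix
polynomials in $(\xi,\lambda)$. For these we may permute factors cyclically
and integrate by parts:
\[
\cI[bb']=\cI[b'b],\qquad\cI[\partial^\alpha b]=0 .
\]
To justify the second rule, take the contour at distance $1$ from the interval
$[\mu_{\min}|\xi|^2,\mu_{\max}|\xi|^2]$. On it $\|r\|\le1$ and
$|e^{-\lambda}|\le e^{1-\mu_{\min}|\xi|^2}$, so the contour integral is a
Schwartz function of $\xi$. We also have
\begin{equation}\label{rules}
\partial^\alpha r=-2rJ^\alpha r,\qquad
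\partial r/\partial\lambda=r^2,\qquad Ar=1+\lambda r .
\end{equation}

\section{Gaussian averages and the coefficient $A_0$}

For $f$ homogeneous of degree $2n\ge0$ and $c>0$, polar coordinates give
\begin{equation}\label{polar}
\int\frac{d\xi}{\pi^{m/2}}\,e^{-c|\xi|^2}f(\xi)
=\frac{\Gamma(m/2+n)}{\Gamma(m/2)}\,c^{-m/2-n}\av f .
\end{equation}
For $c=1$ and $f=(v\cdot\xi)^{2n}$ the left side is
$(2n)!\,|v|^{2n}/(4^nn!)$. Such powers span the homogeneous polynomials of
degree $2n$. Hence
$\av{P^{\nu_1\dots\nu_{2n}}\xi_{\nu_1}\cdots\xi_{\nu_{2n}}}=\omega_n\tr_gP$
for every symmetric tensor $P$, and (ii) follows from \eqref{proj}.

By \eqref{polar} with $n=0$, we have $\pi^{-m/2}\int d\xi\,e^{-A}=a_0$. Both
$\frac{\ii}{2\pi}\oint e^{-\lambda}r\,d\lambda$ and
$\frac{\ii}{2\pi}\oint e^{-\lambda}r^2\,d\lambda$ equal $e^{-A}$. So for a
constant matrix $B$,
\begin{equation}\label{a0}
\cI[r]=\tr a_0=\sum_id_i\mu_i^{-m/2},\qquad\cI[r^2B]=\tr(a_0B).
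\end{equation}
The first of these equalities gives $A_0$. For $A_1$ we need one more
integral.

\begin{lemma}\label{feyn}
Let the $B_\alpha(\xi)$ be matrix polynomials, homogeneous of degree $2n-1$,
and let $j,l\ge0$. Then
\[
\cI[r^{j+1}J^\alpha r^{l+1}B_\alpha]
=\frac{\Gamma(m/2+n)}{\Gamma(m/2)}\sum_{i,k}
\tr\av{\Pi_iJ^\alpha\Pi_kB_\alpha}
\int_0^1\frac{\tau^j(1-\tau)^l}{j!\,l!\;\ell_{ik}^{\,m/2+n}}\,d\tau .
\]
\end{lemma}

\begin{proof}
We have
\[
\frac{\ii}{2\pi}\oint
\frac{e^{-\lambda}\,d\lambda}{(y-\lambda)^{j+1}(z-\lambda)^{l+1}}
=\int_0^1\frac{\tau^j(1-\tau)^l}{j!\,l!}\,e^{-\tau y-(1-\tau)z}\,d\tau .
\]
Indeed, for $j=l=0$ both sides equal $(e^{-z}-e^{-y})/(y-z)$, extended
continuously to $y=z$, and the general case follows by differentiating in $y$
and $z$. Now substitute $r=\sum_i(\mu_i|\xi|^2-\lambda)^{-1}\Pi_i$ and apply
\eqref{polar} with $c=\ell_{ik}$.
\end{proof}

\section{The coefficient $A_1$}\label{A1}

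\step{Reduction to the sphere.}
Choose normal coordinates and a radially parallel frame at a point of $M$. The
frame agrees with the coordinate frame to first order, and the connection form
vanishes at the origin. The next Taylor coefficient of each is a universal
linear function of the curvature tensor \cite[Ch.~1]{bgv}. Since $a$ has
constant components in this frame, \eqref{a1} applies, and $p_0-q$,
$\partial_xp_1$ and $\partial_x^2p_2$ are linear in the curvature at the
origin. By \eqref{a0}, $\tr a_1-\tr(a_0q)$ is therefore a linear form in
$R_{\alpha\beta\mu\nu}$ whose coefficients depend only on $V$ and $a$.

Its value does not depend on the frame, so we may average the form over
${\rm SO}(m)$. By Weyl's theorem, an ${\rm SO}(m)$-invariant linear form on
tensors is a combination of complete contractions with the metric and at most
one volume form. For the curvature tensor the volume form can occur only if
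$m=2$ or $4$, and these contractions vanish by the symmetry of the Ricci tensor
and the Bianchi identity. Hence
\[
\tr a_1=\tr(a_0q)+\beta R
\]
with a constant $\beta$ depending only on $V$ and $a$. It remains to compute
$\tr a_1=m(m-1)\beta$ at one point of the unit sphere, with $q=0$.

\step{The symbol on the sphere.}
In stereographic coordinates the metric is $\Omega^{-2}dx^2$, where
$\Omega=1+|x|^2/4$. Indices are now moved with $\delta_{\mu\nu}$. The
orthonormal frame $e_\nu=\Omega\,\partial/\partial x^\nu$ satisfies
\[
\nabla_{\partial/\partial x^\mu}\,e_\nu
=\frac1{2\Omega}\left(\delta_{\mu\nu}x^\alpha e_\alpha-x_\nu e_\mu\right).
\]
By \eqref{T}, covariant differentiation along $\partial/\partial x^\mu$ in the
corresponding frame of $\cV$ is
\[
D_\mu=\frac{\partial}{\partial x^\mu}+\Omega^{-1}x^\alpha T_{\mu\alpha}.
\]
Since $F=\nabla^*a\nabla$ and $d\vol=\Omega^{-m}dx$, we get
$F=-\Omega^mD_\mu\,\Omega^{2-m}a^{\mu\nu}D_\nu$, with constant matrices
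$a^{\mu\nu}$. Conjugation by $u=\Omega^{1-m/2}$ is merely a change of frame,
and it gives
\[
uFu^{-1}=-\Omega^2(D_\mu+w_\mu)\,a^{\mu\nu}(D_\nu-w_\nu),\qquad
w_\mu=\frac{\partial\log u}{\partial x^\mu}=-\frac{m-2}{4\Omega}\,x_\mu .
\]
The first-order terms containing $w$ cancel, and $a^{\mu\nu}T_{\nu\mu}=0$. The
symbol of this operator thus has
\[
p_2=\Omega^2A,\qquad p_1=-\ii\,\Omega\,x^\alpha Y_\alpha,\qquad
p_0\big|_{x=0}=-\frac{m-2}4\,\bar a .
\]
Formula \eqref{a1} applies at $x=0$, and reads
\begin{equation}\label{three}
m(m-1)\beta=-\frac{m-2}4\tr(a_0\bar a)
-\cI[(\partial^\alpha r)Y_\alpha r]
-\frac12\,\cI[(\partial^\alpha\partial_\alpha r)Ar].
\end{equation}
All derivatives here and below are in $\xi$. Equation \eqref{three} already
determines $\beta$; we only have to bring it to the form \eqref{beta}.

\step{The contribution of $p_1$.}
Since $T$ is antisymmetric and $a$ is symmetric, $\partial^\alpha Y_\alpha=0$.
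We integrate one half of the term by parts, and then use \eqref{rules} and
Lemma~\ref{feyn} with $n=1$:
\begin{align}
-\cI[(\partial^\alpha r)Y_\alpha r]
&=\tfrac12\,\cI[rY_\alpha\partial^\alpha r-(\partial^\alpha r)Y_\alpha r]
\nonumber\\
&=\cI[(r^2J^\alpha r-rJ^\alpha r^2)Y_\alpha]
=-\frac m2\sum_{i,k}\kappa_{ik}K_{ik}.\label{c1}
\end{align}

\step{The contribution of $p_2$.}
Put $W_{jl}=r^jJ^\alpha r^lJ_\alpha$, so that $\tr W_{jl}=\tr W_{lj}$. Because
$Ar=1+\lambda r$, one integration by parts gives
\begin{equation}\label{key}
-\tfrac12\,\cI[(\partial^\alpha\partial_\alpha r)Ar]
=\tfrac12\,\cI[\lambda(\partial^\alpha r)(\partial_\alpha r)]
=2\,\cI[\lambda W_{22}].
\end{equation}
Next, $\partial^\alpha J_\alpha=\bar a$, and
$W_{21}(c\xi,c^2\lambda)=c^{-4}W_{21}(\xi,\lambda)$. By \eqref{rules},
\eqref{a0} and Euler's identity,
\begin{align*}
0&=\cI[\partial^\alpha(r^2J_\alpha)]=\tr(a_0\bar a)-4\,\cI[W_{21}],\\
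0&=\cI[\partial^\alpha(\xi_\alpha W_{21})]
=(m-4)\,\cI[W_{21}]-2\,\cI[\lambda(W_{22}+2W_{31})].
\end{align*}
Splitting $2W_{22}=\frac23(W_{22}+2W_{31})+\frac43(W_{22}-W_{31})$, we obtain
\[
2\,\cI[\lambda W_{22}]=\frac{m-4}{12}\tr(a_0\bar a)
+\frac43\,\cI[\lambda(W_{22}-W_{31})].
\]
In the last term $\lambda$ may be replaced by $A$, since
$(A-\lambda)(W_{22}-W_{31})=W_{12}-W_{21}$ has trace zero. Apply
Lemma~\ref{feyn} with $B_\alpha=J_\alpha A$ and $n=2$. The average is
$\mu_iN_{ik}$ and the weight is $\tau(1-\tau)-\tau^2/2$, so
\begin{equation}\label{c2}
2\,\cI[\lambda W_{22}]=\frac{m-4}{12}\tr(a_0\bar a)
+\frac{m(m+2)}3\sum_{i,k}\mu_i\sigma_{ik}N_{ik}.
\end{equation}

\step{Result.}
Substituting \eqref{c1}, \eqref{key} and \eqref{c2} in \eqref{three} gives
\[
m(m-1)\beta=-\frac{m-1}6\tr(a_0\bar a)
+\frac{m(m+2)}3\sum_{i,k}\mu_i\sigma_{ik}N_{ik}
-\frac m2\sum_{i,k}\kappa_{ik}K_{ik}.
\]
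By \eqref{ks}, $\kappa_{ii}=\sigma_{ii}=0$. Moreover
$\sum_{i\ne k}\kappa_{ik}N_{ik}=0$, because $\kappa_{ik}=-\kappa_{ki}$ and
$N_{ik}=N_{ki}$; this sum was kept in \eqref{beta} only for comparison with
\cite{ab}. We have thus obtained \eqref{beta}, and Theorem~\ref{main} is
proved.\qed

\section{Examples in dimension four}\label{ex}

Nothing in this section is used in the proof. For $m=4$,
\[
\kappa_{ik}=\frac{\mu_i-\mu_k}{2\mu_i^2\mu_k^2},\qquad
\sigma_{ik}=\frac{\mu_i-\mu_k}{6\mu_i^3\mu_k^2}.
\]
Thus $\mu_i\sigma_{ik}$ is antisymmetric too, and the first sum in
\eqref{beta} vanishes for every bundle.

Consider $F=\mu_1d\delta+\mu_2\delta d$ on one-forms, and put
$\varepsilon=\mu_1-\mu_2$. The Weitzenb\"ock formula and the Ricci identity
give $q=\frac12(\mu_1+\mu_2){\rm Ric}$. For $|\xi|=1$ we have
$\Pi_1=\xi\xi^{\top}$ and
\[
J_\alpha=\mu_2\xi_\alpha
+\frac\varepsilon2(e_\alpha\xi^{\top}+\xi e_\alpha^{\top}),\qquad
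Y_\alpha=\mu_1(e_\alpha\xi^{\top}-\xi e_\alpha^{\top}).
\]
Hence $\bar a=\mu_1+3\mu_2$, $a_0=\frac14(\mu_1^{-2}+3\mu_2^{-2})$,
$N_{12}=\frac34\varepsilon^2$ and $K_{12}=-K_{21}=\frac32\varepsilon\mu_1$.
Theorem~\ref{main} yields
\[
\beta=-\frac{(\mu_1+3\mu_2)(\mu_1^{-2}+3\mu_2^{-2})}{24}
-\frac{\varepsilon^2}{4\mu_1\mu_2^2},
\]
and therefore
\[
A_1=\left(\frac1{2\mu_2}-\frac1{6\mu_1}\right)\int_Md\vol\,R .
\]
This can be confirmed independently by the method of \cite{gbf}. If $\Delta_p$
is the Laplacian on $p$-forms, the Hodge decomposition gives
\begin{equation}\label{hodge}
\Tr e^{-tF}=\Tr e^{-t\mu_1\Delta_0}+\Tr e^{-t\mu_2\Delta_1}
-\Tr e^{-t\mu_2\Delta_0}.
\end{equation}
The classical values $A_1(\Delta_0)=-\frac16\int R$ and
$A_1(\Delta_1)=\frac13\int R$ then give the same $A_1$.

The constants printed in \cite{ab} are, for $m=4$,
\begin{align*}
\kappa'_{ik}&=-\frac{\mu_i^{-2}+\mu_k^{-2}}{\mu_i-\mu_k}
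-\frac{\mu_i^{-1}-\mu_k^{-1}}{2(\mu_i-\mu_k)^2},\\
\sigma'_{ik}&=\frac{\mu_i^{-1}-\mu_k^{-1}}{2(\mu_i-\mu_k)^3}
+\frac{\mu_i^{-2}}{6(\mu_i-\mu_k)^2}+\frac{\mu_i^{-3}}{6(\mu_i-\mu_k)}.
\end{align*}
Let $\mu_2=1$ and $\varepsilon\to0$. Then
$\varepsilon\kappa'_{12}=-\varepsilon\kappa'_{21}\to-\frac32$, while
$\varepsilon^2\sigma'_{12}$ and $\varepsilon^2\sigma'_{21}$ tend to
$-\frac13$. With these constants \eqref{beta} would tend to
$-\frac23-\frac13+\frac34=-\frac14$. The true limit is the Laplace type value
$-\frac23$, so the printed constants cannot be correct.

\begin{remark}
Theorem 1 of \cite{ab} calls $a$ parallel, and leaves implicit the standing
assumption that it is invariant. That assumption cannot be dropped. Let $M$ be
the product of the unit two-sphere and a closed Riemann surface of curvature
$-1$, so that $R=0$, and let $L$ be the pullback of the canonical bundle of
the sphere. On complex two-tensors, let
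$F=2\mu_1\bar\partial\bar\partial^*+2\mu_2\bar\partial^*\bar\partial$ on the
parallel summand $\Lambda^{0,1}\otimes L$, and $F=\nabla^*\nabla$ on its
complement. Then $a$ is parallel, and the eigenvalues of $A(\xi)/|\xi|^2$ are
constant.

The analogue of \eqref{hodge} gives $A_1=C_1/\mu_1+C_2/\mu_2$ with constants
$C_1,C_2$. Here $C_1\ne0$, since $2\bar\partial^*\bar\partial-\nabla^*\nabla$
is a nonzero constant on $L$. On the other hand,
$a_0=\frac12(\mu_1^{-2}+\mu_2^{-2})$ on $\Lambda^{0,1}\otimes L$, so
$\int\tr(a_0q)=(\mu_1^{-2}+\mu_2^{-2})(C_3\mu_1+C_4\mu_2)$. The two
expressions agree for all $\mu_1,\mu_2$ only if every $C_j$ vanishes. Hence
the formula for $A_1$ fails in general, whatever the value of $\beta$.
\end{remark}

\section{Concluding remarks}

We have computed $A_0$ and $A_1$ for the full class of operators treated in
\cite{ab}: the bundle may be reducible, the leading symbol may have any number
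of eigenvalues, and the potential is arbitrary. The case $m=2$, where the
expressions of \cite{ab} contain the singular factor $\Gamma(m/2-1)$, needs no
separate treatment. The calculation is short because the one unknown constant
can be found on a conformally flat manifold, where the leading symbol varies
only by a scalar factor. The same device cannot by itself determine $A_2$,
since conformally flat metrics do not detect the terms containing the Weyl
tensor.

\end{document}
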